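\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dw}{\dot{w}}
\newcommand{\mc}{m_{\scriptscriptstyle C}}
\newcommand{\cth}{\cdot_\theta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}

\title[The Wall form and twisted spherical conjugacy classes]
{On the Wall form and the dimension formula for twisted spherical conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
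Let $G$ be a connected semisimple group in characteristic zero, with an automorphism $\theta$. J.-H. Lu proved that a $\theta$-twisted conjugacy class is spherical exactly when its dimension is $l(w)+\rk(1-w\theta)$, where $BwB$ is the Bruhat cell meeting it densely. We derive this from one rank computation. The tangent spaces of the class carry a non-degenerate bilinear form, and at a point of any cell $BwB$ the restriction of this form to the $B$-orbit has rank $l(w)+\rk(1-w\theta)$. The same computation gives the complexity of an arbitrary class up to a factor of two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
Let ${\bf k}$ be an algebraically closed field of characteristic zero, $G$ a connected semisimple algebraic group over ${\bf k}$, and $\theta$ an automorphism of $G$. The $\theta$-twisted conjugacy classes are the orbits of the action $a\cth g=ag\theta(a)^{-1}$ of $G$ on itself. We suppose that $\theta$ preserves a Borel subgroup $B$ and a maximal torus $H\subset B$, which is no restriction (Remark~\ref{re-any}). A class is \emph{spherical} if it contains an open $B$-orbit.

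Write $W$ for the Weyl group, $l$ for its length function, and $\rk(1-w\theta)$ for the rank of $1-w\theta$ on the Lie algebra of $H$. A class $C$ is irreducible, so exactly one Bruhat cell $B\mc B$, $\mc\in W$, meets it in a dense subset. Our purpose is to give a simpler proof of the following theorem of J.-H. Lu \cite[Theorem 1.1]{Lu}.

\begin{theorem}\label{th-main}
Let $C$ be a $\theta$-twisted conjugacy class in $G$. Then
\[
C \text{ is spherical}\quad\Longleftrightarrow\quad \dim C=l(\mc)+\rk(1-\mc\theta).
\]
\end{theorem}

The untwisted case is due to N. Cantarini, G. Carnovale, and M. Costantini \cite{CCC}, who obtained it by classifying the spherical classes. It was extended to good odd characteristic by Carnovale \cite{Ca08} and to all characteristics by Costantini \cite{Co16}. Carnovale \cite{Ca12} also treated diagram involutions in good odd characteristic. All of these proofs involve case analysis.

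The closest earlier work, and the simplest proof known to us, is Lu's own. It is uniform and goes through stabilizers, in two steps. First, uniqueness in the Bruhat factorization confines the stabilizer in $B$ of a point of $wB$ to an explicit subgroup \cite[Lemma 2.1]{Lu}; this step comes from \cite{CCC,Co12} and gives one implication. Second, when the orbit is open, a calculation with the Killing form shows that every vector in the Lie algebra of that subgroup lies in the stabilizer subalgebra \cite[Lemma 2.2]{Lu}; this gives the other implication.

In \S\ref{sec-proof} we keep Lu's idea of using the Killing form $\la\,,\ra$, but replace both steps by the computation of the rank of
\[
\Phi_g(x,y)=\la x-\Ad_g\theta(x),\,y\ra
\]
on the Lie algebra of $B$. This rank is constant on each Bruhat cell, so it can be read off at a representative of $w$, where it is visibly $l(w)+\rk(1-w\theta)$. No stabilizer has to be determined, and the computation makes no assumption on the class or the orbit. Both implications then come from one triviality: a non-degenerate form keeps its rank on a subspace only if that subspace is the whole space.

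The form itself is not new. It is the one that G. E. Wall \cite{Wall} attached to an isometry (see also \cite[\S1]{MP}), here taken for the isometry $\Ad_g\theta$. Up to a scalar, its skew-symmetric part is the quasi-Hamiltonian $2$-form of the class \cite{AMM,Me}. Lu \cite[Theorem 1.1]{Lu16} has also found a rank formula of a similar shape, for a Poisson structure along the cells of the opposite Bruhat decomposition. We use none of these results. Our contribution is Lemma~\ref{le-rank} and its application.

In \S\ref{sec-complexity} we note what the argument gives for a class that is not spherical. Let $c(C)$ be the \emph{complexity} of $C$, that is, the least codimension of a $B$-orbit in $C$.

\begin{theorem}\label{th-complexity}
Every $\theta$-twisted conjugacy class $C$ in $G$ satisfies
\[
c(C)\;\le\;\dim C-l(\mc)-\rk(1-\mc\theta)\;\le\;2\,c(C).
\]
\end{theorem}

The first inequality is known from \cite[Lemma 2.1]{Lu}. The second is, to our knowledge, new. Both constants are optimal (Example~\ref{ex-regular}).

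\subsection{Notation}\label{subsec-notation}
Let $N$ be the unipotent radical of $B$, and let $\g,\bb,\h,\n$ be the Lie algebras of $G,B,H,N$. Let $\Delta_+$ be the set of roots of $\n$, and choose a non-zero root vector $e_\alpha$ for each root $\alpha$. The letter $\theta$ also stands for the induced maps on $\g$ and on the roots. Thus $\theta(N)=N$ and $\theta(\Delta_+)=\Delta_+$.

The Killing form is non-degenerate on $\g$ and on $\h$, and is invariant under all automorphisms of $\g$. Root vectors are orthogonal to $\h$, and $\la e_\alpha,e_\beta\ra\neq0$ exactly when $\beta=-\alpha$. In particular, $\la\n,\bb\ra=0$.

Bilinear forms need not be symmetric. The rank of a form is the rank of its matrix. It does not change if either argument is composed with a surjective linear map.

\begin{remark}\label{re-any}
As observed in \cite[Remark 1.2]{Lu}, every automorphism of $G$ is the composite $\theta_1$ of some $\theta$ preserving $B$ and $H$ with conjugation by some $a\in G$. The map $g\mapsto ga$ then turns the action $\cdot_{\theta_1}$ into the action $\cth$.
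\end{remark}

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

\subsection{Two lemmas on the Wall form}
For $g\in G$, put $\sigma_g=\Ad_g\circ\theta$ and $\g_g=\ker(1-\sigma_g)\subset\g$, and define
\[
\Phi_g(x,y)=\la x,y\ra-\la\sigma_gx,y\ra,\qquad x,y\in\g.
\]

\begin{lemma}[Wall]\label{le-wall}
The form $\Phi_g$ descends to a non-degenerate form on $\g/\g_g$.
\end{lemma}

\begin{proof}
We have $\Phi_g(x,y)=\la(1-\sigma_g)x,y\ra=\la x,(1-\sigma_g^{-1})y\ra$, so the left and right radicals both equal $\g_g$.
\end{proof}

\begin{lemma}\label{le-rank}
If $g\in BwB$, the restriction of $\Phi_g$ to $\bb$ has rank $l(w)+\rk(1-w\theta)$.
\end{lemma}

\begin{proof}
Write $g=n_1\dw\,\theta(n_2)$, with $n_1,n_2\in N$ and $\dw$ some representative of $w$, so that $\sigma_g=\Ad_{n_1}\sigma_{\dw}\Ad_{n_2}$. Since $N$ acts trivially on $\bb/\n$ and $\la\n,\bb\ra=0$, the value $\la x,y\ra$, for $x,y\in\bb$, is unchanged when $N$ acts on either argument. Hence
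\begin{equation}\label{eq-move}
\Phi_g(x,y)=\Phi_{\dw}(\Ad_{n_2}x,\,\Ad_{n_1}^{-1}y),\qquad x,y\in\bb,
\end{equation}
and we may take $g=\dw$.

Now $\sigma_{\dw}$ acts on $\h$ as $w\theta$ and maps ${\bf k}e_\alpha$ onto ${\bf k}e_{w\theta\alpha}$. So $\Phi_{\dw}$ is block diagonal on $\bb=\h\oplus\n$, and the $\h$-block has rank $\rk(1-w\theta)$. In the $\n$-block, the entry $-\la\sigma_{\dw}e_\alpha,e_\beta\ra$ is non-zero exactly when $\beta=-w\theta\alpha$. No two such entries share a row or a column, so this block has rank $\#\{\alpha\in\Delta_+: w\theta\alpha\notin\Delta_+\}=l(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}\label{subsec-proof}
Let $g\in C\cap B\mc B$, let $V=\g/\g_g$, and let $U\subset V$ be the image of $\bb$. The map $a\mapsto(a\cth g)g^{-1}$ has differential $1-\sigma_g$ at the identity. In characteristic zero the differential of an orbit map is onto the tangent space of the orbit, so
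\[
\dim V=\dim C,\qquad \dim U=\dim B\cth g.
\]
By Lemma~\ref{le-wall}, $\Phi_g$ is non-degenerate on $V$. Its rank on $U$ is therefore $\dim V$ if $U=V$, and is at most $\dim U<\dim V$ otherwise. By Lemma~\ref{le-rank}, that rank is $l(\mc)+\rk(1-\mc\theta)$. Thus
\[
B\cth g\text{ is open in }C
\;\Longleftrightarrow\; U=V
\;\Longleftrightarrow\; \dim C=l(\mc)+\rk(1-\mc\theta).
\]
Any open $B$-orbit in $C$ meets the dense subset $C\cap B\mc B$, so the theorem follows. \qed

\begin{remark}
The description of the stabilizer in \cite[Lemma 2.2]{Lu} is not needed above, but it can be recovered. If $g\in wB$, we may take $n_1=1$ in \eqref{eq-move}, and the two blocks show that the right radical of $\Phi_g$ on $\bb$ is $\h^{w\theta}\oplus(\n\cap\Ad_{\dw}\n)$. If $B\cth g$ is open in its class, then $\bb$ maps onto $\g/\g_g$, and by Lemma~\ref{le-wall} this radical is the stabilizer subalgebra $\bb\cap\g_g$.
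\end{remark}

\begin{remark}
Like Lu's proof, ours relies on the non-degeneracy of the Killing form and the separability of orbit maps. It does not replace the arguments of \cite{Ca08,Ca12,Co16} in positive characteristic.
\end{remark}

\section{The complexity of a twisted conjugacy class}\label{sec-complexity}

\subsection{Proof of Theorem \ref{th-complexity}}
The $B$-orbits of largest dimension fill a non-empty open subset of $C$, so there is $g\in C\cap B\mc B$ whose orbit has codimension $c=c(C)$. Take $U\subset V$ as in \S\ref{subsec-proof}, and extend a basis of $U$ to a basis of $V$. The matrix of $\Phi_g$ on $U$ is obtained from an invertible matrix of size $\dim C$ by deleting $c$ rows and $c$ columns. Its rank therefore lies between $\dim C-2c$ and $\dim C-c$. By Lemma~\ref{le-rank}, this rank is $l(\mc)+\rk(1-\mc\theta)$. \qed

\subsection{Sharpness of the bounds}
Each inequality in Theorem~\ref{th-complexity} can be an equality for a class that is not spherical.

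\begin{example}\label{ex-regular}
Let $\theta$ be the identity, and let $C$ be the class of a regular element $h\in H$, so that $\dim C=2|\Delta_+|$. Let $N_-$ be the unipotent radical of the opposite Borel subgroup, and $w_0$ the longest element of $W$. The open sets $N_-B$ and $Bw_0B$ meet, hence $N_-h$ meets $Bw_0B$. Since $N_-h\subset C$, we get $\mc=w_0$.

The torus $H$ acts on the open cell $N_-\cong N_-B/B$ of $G/B$ by conjugation. The roots span $\h^*$, so its generic stabilizer is finite. Equivalently, $B\cap aHa^{-1}$ is finite for generic $a\in G$. As $H$ is the identity component of the centralizer of $h$, the generic $B$-orbit in $C$ has dimension $\dim B$. Therefore
\[
c(C)=|\Delta_+|-\dim H,\qquad
\dim C-l(\mc)-\rk(1-\mc)=|\Delta_+|-\rk(1-w_0).
\]
For $G=Sp_4$ these two numbers are $2$ and $2$. For $G=SL_3$ they are $1$ and $2$.
\end{example}

\begin{thebibliography}{99}

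\bibitem{AMM} A. Alekseev, A. Malkin, and E. Meinrenken, {\it Lie group valued moment maps}, J. Differential Geom. {\bf 48} (1998), 445--495.

\bibitem{CCC} N. Cantarini, G. Carnovale, and M. Costantini, {\it Spherical orbits and representations of $\mathcal{U}_\varepsilon(\g)$}, Transform. Groups {\bf 10} (2005), 29--62.

\bibitem{Ca08} G. Carnovale, {\it Spherical conjugacy classes and involutions in the Weyl group}, Math. Z. {\bf 260} (2008), 1--23.

\bibitem{Ca12} G. Carnovale, {\it On spherical twisted conjugacy classes}, arXiv:1104.0216.

\bibitem{Co12} M. Costantini, {\it A classification of unipotent spherical conjugacy classes in bad characteristic}, Trans. Amer. Math. Soc. {\bf 364} (2012), 1997--2019.

\bibitem{Co16} M. Costantini, {\it A classification of spherical conjugacy classes}, Pacific J. Math. {\bf 285} (2016), 63--91.

\bibitem{Lu} J.-H. Lu, {\it On a dimension formula for twisted spherical conjugacy classes in semisimple algebraic groups}, arXiv:1001.4001.

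\bibitem{Lu16} J.-H. Lu, {\it On the $T$-leaves and the ranks of a Poisson structure on twisted conjugacy classes}, arXiv:1601.00051.

\bibitem{MP} J. McCammond and G. Paolini, {\it Factoring isometries of quadratic spaces into reflections}, arXiv:2103.02507.

\bibitem{Me} E. Meinrenken, {\it Convexity for twisted conjugation}, arXiv:1512.09000.

\bibitem{Wall} G. E. Wall, {\it The structure of a unitary factor group}, Publ. Math. IH\'ES {\bf 1} (1959), 7--23.

\end{thebibliography}
\end{document}
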